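\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\exs}{\mathrm{ex}_{\Sigma}}

\title{On the F\"uredi--K\"undgen problem for locally sparse multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
An $(s,q)$-graph is a multigraph with at most $q$ edges on any $s$ vertices. In 2002, F\"uredi and K\"undgen found the maximum density $m(s,q)$ of an $(s,q)$-graph when negative multiplicities are allowed, and showed that their formula holds for genuine multigraphs once $q>(s-1)\binom s2$. We determine all pairs $(s,q)$ for which it holds: writing $m(s,q)=[b_0;b_1,\dots,b_{2h}]$ as a continued fraction, they are the pairs with $b_1+b_3+\dots+b_{2h-1}\le b_0+1$. It follows that the formula has a sharp threshold at $q\sim\frac{3}{\pi^2}s^2\log s\log\log s$. Below the threshold, with $a=\lfloor q/\binom s2\rfloor\to\infty$, we show that it is typically too large by $s^{-1}\exp(-(\pi^2/6+o(1))a/\log a)$. We also decide, for every pair at which the formula holds, whether the extremal problem is stable.

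\noindent\textbf{MSC class:} 05C35; 05C22; 11K50.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Problem and results}
This paper concerns the analogue of Tur\'an's problem for multigraphs in which small sets of vertices carry few edges.

\begin{definition}
Let $s\ge2$ and $q\ge0$ be integers. An \emph{$(s,q)$-graph} is a multigraph in which any $s$ vertices span at most $q$ edges, counted with multiplicity. Let $\exs(n,s,q)$ be the largest number of edges in an $n$-vertex $(s,q)$-graph, and let $\exs(s,q):=\lim_{n\to\infty}\exs(n,s,q)/\binom n2$.
\end{definition}

F\"uredi and K\"undgen~\cite{FK} proved that
\[\exs(s,q)\le m(s,q):=\min\Bigl\{m:\ \sum_{i=1}^{s-1}\lfloor 1+mi\rfloor>q\Bigr\},\]
and that this bound is always attained if multiplicities may be negative. They also showed that negative multiplicities are not needed when $q>(s-1)\binom s2$. The remaining range is described as wide open by Falgas-Ravry, Mond, Sarkar and Souza~\cite[Problem 1.1]{FMSS}.

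\begin{problem}[F\"uredi--K\"undgen problem]\label{prob:FK}
Determine $\exs(s,q)$ for $0\le q\le(s-1)\binom s2$.
\end{problem}

Throughout, we write $m:=m(s,q)$ and $a:=\lfloor m\rfloor=\lfloor q/\binom s2\rfloor$. The rational number $m$ has a unique continued fraction expansion of the form
\[m=[a;b_1,b_2,\dots,b_{2h}]\]
with $h\ge0$ and positive integers $b_i$. Its convergents are denoted by $P_i/Q_i$.

\begin{definition}
The \emph{depth} of $m$ is $D(m):=b_1+b_3+\dots+b_{2h-1}-1$ if $m\notin\mathbb Z$, and $D(m):=0$ if $m\in\mathbb Z$.
\end{definition}

Our main result identifies every pair at which the F\"uredi--K\"undgen formula is correct.

\begin{theorem}\label{thm:main}
For all $s\ge2$ and $q\ge0$, we have $\exs(s,q)=m(s,q)$ if and only if $D(m)\le a$.
\end{theorem}

When the formula is wrong, the \emph{gap} $\delta(s,q):=m(s,q)-\exs(s,q)$ is governed by the place in the continued fraction at which the criterion first fails.

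\begin{theorem}\label{thm:gap}
Suppose $D(m)>a$, and let $j\ge0$ be maximal with $b_1+b_3+\dots+b_{2j-1}\le a+1$.
\begin{enumerate}[(i)]
\item With the convention $Q_{2h+1}:=Q_{2h}$, we have
\[\delta(s,q)\ge\frac{1}{200\,(1+b_2+b_4+\dots+b_{2j+2})\,Q_{2j+3}\,s}.\]
\item If $a\ge100$, then $\delta(s,q)\le\frac Cs\min\{1,a/Q_{2j}\}$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

These bounds are close enough to describe the behaviour of almost all pairs.

\begin{theorem}\label{thm:typical}
Let $s\to\infty$, let $a=a(s)\ge0$ be an integer, and choose an integer $q$ uniformly at random with $a\binom s2\le q<(a+1)\binom s2$. Set $a_\star:=\frac6{\pi^2}\log s\log\log s$.
\begin{enumerate}[(i)]
\item The probability that $\exs(s,q)=m(s,q)$ tends to $1$ if $(a-a_\star)/\log s\to+\infty$, and tends to $0$ if $(a-a_\star)/\log s\to-\infty$.
\item If $a\to\infty$ and $a\le(1-c)a_\star$ for a fixed $c>0$, then with probability $1-o(1)$,
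\[\exs(s,q)=m(s,q)-\frac1s\exp\Bigl(-\Bigl(\frac{\pi^2}6+o(1)\Bigr)\frac a{\log a}\Bigr).\]
\item If $a\ge100$ is fixed, then both $s\,\delta(s,q)$ and its reciprocal are bounded in probability.
\end{enumerate}
\end{theorem}

In particular, Theorem~\ref{thm:main} solves Problem~\ref{prob:FK} exactly for all but an $o(1)$-proportion of the values of $q$ in its range. For the other values we obtain estimates, but not the exact density.

Our last result concerns structure. Call $(s,q)$ \emph{stable} if any two $(s,q)$-graphs with $n$ vertices and $(\exs(s,q)+o(1))\binom n2$ edges can be made isomorphic by altering $o(n^2)$ multiplicities. Unstable pairs were already observed in~\cite{FK}.

\begin{theorem}\label{thm:stability}
Suppose $D(m)\le a$, and let $r$ be the denominator of $m$. Then $(s,q)$ is unstable if and only if
\[D(m)<a\qquad\text{and}\qquad q\ge\sum_{i=1}^{s-1}\lceil mi\rceil+\Bigl\lceil\tfrac12\bigl\lfloor\tfrac{s-1}r\bigr\rfloor\Bigr\rceil.\]
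\end{theorem}

Above the threshold of Theorem~\ref{thm:typical}(i), this makes asymptotically one quarter of all pairs unstable (Remark~\ref{rem:quarter}).

\subsection{Motivation}
Erd\H os~\cite{Erdos} asked for the maximum size of an ordinary graph with at most $q$ edges on any $s$ vertices. The multigraph version is a natural step from graphs towards hypergraphs, and it arises when several links of a hypergraph are superimposed. De Caen and F\"uredi~\cite{dCF} used it in this way to find the Tur\'an density of the Fano plane. In such applications multiplicities count edges, so they cannot be negative.

A second motivation is the problem of Mubayi and Terry~\cite{MT}, who maximised the product of the multiplicities in order to count $(s,q)$-graphs. Much of the work on that problem~\cite{DFT,FR,FMSS} is built on the family of constructions that solves the integer-weighted sum problem. Our results say exactly how far these constructions reach in the additive setting, and show that where they need negative entries, no multigraph can match them.

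\subsection{Previous work and extremal constructions}
The integer-weighted problem goes back to Bondy and Tuza~\cite{BT} and to Kuchenbrod, and was solved asymptotically in~\cite{FK}. As explained in~\cite{FMSS}, the recursive constructions of~\cite{FK} are blow-ups of \emph{generalised Tur\'an patterns}, which also appear in the work of Day, Falgas-Ravry and Treglown~\cite{DFT}. It is convenient to index them by continued fractions.

\begin{construction}\label{con:T}
Let $L:=1+b_2+b_4+\dots+b_{2h}$. Let $\ell_1\ge\dots\ge\ell_L$ be the sequence which starts with $\ell_1=a$ and continues, for $i=1,\dots,h$ in turn, with $b_{2i}$ terms equal to $a+1-(b_1+b_3+\dots+b_{2i-1})$. A blow-up of the pattern $T_m$ has vertices of types $1,\dots,L$. Two vertices of type $k$ are joined with multiplicity $\ell_k$, and vertices of types $k<l$ with multiplicity $\ell_k+1$.
\end{construction}

The smallest entry of $T_m$ is $\ell_L=a-D(m)$. For example, if $r\ge3$ and $m=a+\frac{2r-3}{2r-1}=[a;1,r-2,1,1]$, then $T_m$ is the $r$-part pattern which Falgas-Ravry~\cite{FR} proved to be product-extremal for $s=2r$.

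Thus the `if' half of Theorem~\ref{thm:main} comes from keeping exact track of the entries in the construction of F\"uredi and K\"undgen. The substance of the theorem is the `only if' half, which must exclude all other multigraphs. For $a=0$ it follows from the Erd\H os--Stone theorem. For small positive $a$, the results of~\cite{FMSS} show that quite different patterns, related for instance to the Petersen graph, become relevant.

The constructions for Theorem~\ref{thm:gap}(ii) perturb a pattern by a sparse graph and control the resulting quadratic form. Perturbations of this general kind were used to find non-jumps by R\"odl and Sidorenko~\cite{RS} and by Horn, La Fleur and R\"odl~\cite{HLR}. The way we fill an interval of densities using bounded entries is in the spirit of Hall's theorem on sums of continued fractions~\cite{Hall}.

\subsection{Proof ideas and organisation of the paper}
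Let $G$ be an $(s,q)$-graph with minimum degree close to $mn$, and let $M(t)$ be the largest number of edges on $t$ of its vertices. The averaging argument of~\cite{FK} gives $M(t+1)-M(t)\ge\lfloor mt\rfloor+1$, except when $mt$ is equal to or just above an integer. Since $M(s)\le q$, some increment must fall short. At such a moment almost all vertices send the same number of edges to a densest $t$-set. We select two such moments, and use the increments after the first and before the second to recover the parts of $T_m$ inside $G$, one at a time. On reaching a part with $\ell_k<0$ we obtain a contradiction.

In \textbf{Section~\ref{sec:prelim}} we collect properties of $T_m$. The structural result is proved in \textbf{Section~\ref{sec:structure}}, and yields Theorems~\ref{thm:main}, \ref{thm:gap}(i) and~\ref{thm:stability} in \textbf{Section~\ref{sec:main}}. In \textbf{Section~\ref{sec:construct}} we prove Theorem~\ref{thm:gap}(ii) by replacing the negative part of $T_m$ with a small forest. \textbf{Section~\ref{sec:typical}} treats random $q$, and \textbf{Section~\ref{sec:further}} contains open problems.

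\subsection{Notation}
In a multigraph $G=(V,w)$, we write $w(uv)$ for the multiplicity of $uv$, $S(X)$ for the number of edges inside $X$, and $d_X(v)$ for the number of edges from $v\notin X$ to $X$.

A \emph{pattern} is a symmetric real matrix $B$; its indices are \emph{types} and its diagonal entries are \emph{loops}. In a \emph{blow-up} $H$ of $B$ each vertex has a type, and distinct vertices of types $i,k$ are joined with multiplicity $B_{ik}$. The sum of the multiplicities is $e(H)$. The \emph{density} of a probability vector $x$ is $x^{\top}Bx$. If $B$ has non-negative integer entries and its $s$-vertex blow-ups have at most $q$ edges, then each such density is a lower bound for $\exs(s,q)$.

We use $\{x\}$ for the fractional part of $x$ and $\|x\|$ for its distance to $\mathbb Z$. Finally, set
\[F(t):=\sum_{i=1}^{t-1}\lceil mi\rceil,\qquad F^+(t):=\sum_{i=1}^{t-1}\bigl(\lfloor mi\rfloor+1\bigr).\]
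By the definition of $m$, its denominator is at most $s-1$, and $F(s)\le q<F^+(s)$.

\section{Preliminaries: properties of generalised Tur\'an patterns}\label{sec:prelim}
\subsection{Part sizes}
Put $(r_0,p_0):=(0,-1)$, $(r_1,p_1):=(1,a)$ and
\begin{equation}\label{eq:rec}
(r_{k+1},p_{k+1}):=(2+\ell_k-\ell_{k+1})(r_k,p_k)-(r_{k-1},p_{k-1})\qquad(1\le k<L).
\end{equation}
Comparing with the usual recurrence for convergents, we see by induction that
\[(r_k,p_k)=(Q_{2i},P_{2i})+c\,(Q_{2i+1},P_{2i+1})\quad\text{for }k=1+b_2+\dots+b_{2i}+c,\ \ 0\le c\le b_{2i+2}.\]
Also $p_kr_{k-1}-p_{k-1}r_k=1$. So the fractions $\mu_k:=p_k/r_k$ are reduced and increase to $\mu_L=m$. The differences $d_k:=r_k-r_{k-1}$ are positive and non-decreasing. For real $\mu$ let
\[y_k(\mu):=r_k\mu-p_k,\qquad x_k(\mu):=y_{k-1}(\mu)-y_k(\mu),\]
and abbreviate $x_k:=x_k(m)$ and $y_k:=y_k(m)$. Then $x_1(\mu)+\dots+x_k(\mu)+y_k(\mu)=1$ and
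\begin{equation}\label{eq:xy}
x_k(\mu)-x_{k+1}(\mu)=(\ell_k-\ell_{k+1})\,y_k(\mu),\qquad r_kx_k(\mu)+d_ky_k(\mu)=1.
\end{equation}
As $y_k>0$ for $k<L$ and $y_L=0$, we get $x_1\ge\dots\ge x_L=1/r_L$. Note also that $x_k(\mu)=x_k+(m-\mu)d_k>0$ for $\mu\le m$. Next,
\begin{equation}\label{eq:deg}
\mu=\ell_l+1+\sum_{i<l}(\ell_i-\ell_l)\,x_i(\mu)-x_l(\mu)\qquad(1\le l\le L).
\end{equation}
Indeed this is clear for $l=1$, and by~\eqref{eq:xy} the right-hand side does not depend on $l$. The identity says that type $l$ has weighted degree $\mu$ when each type $i\le l$ has weight $x_i(\mu)$ and the remaining weight lies on later types. In particular, $(x_1,\dots,x_L)$ has density $m$ in $T_m$.

\begin{lemma}\label{lem:dioph}
If $1\le i\le r_k$, then $\|mi\|\ge\min\{x_k,y_k\}$ and $\lfloor mi\rfloor=\lfloor\mu_ki\rfloor$.
\end{lemma}
\begin{proof}
For any integer $z$ we may write $(i,z)=\alpha(r_k,p_k)+\beta(d_k,p_k-p_{k-1})$ with $\alpha,\beta\in\mathbb Z$. Here $\beta=zr_k-ip_k$ and $mi-z=\alpha y_k-\beta x_k$. Since $1\le i\le r_k$, exactly one of $\alpha,\beta$ is positive, which gives the first statement. If $\mu_ki<z\le mi$, then both would be positive, which gives the second.
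\end{proof}

Let $H_k$ be the blow-up of $T_m$ with $r_kx_i(\mu_k)$ vertices of type $i$ for each $i\le k$. These numbers are positive integers.

\begin{lemma}\label{lem:H}
The blow-up $H_k$ has $r_k$ vertices. Exactly one has type $k$, and at most $r_kx_i+1$ have type $i$. An additional vertex of type $l$ sends $p_k$ edges to $H_k$ if $l\le k$, and $p_k+1$ edges if $l>k$. Moreover $e(H_k)=F^+(r_k)$.
\end{lemma}
\begin{proof}
We have $r_kx_i(\mu_k)=r_kx_i+d_iy_k$, so the statements about part sizes follow from~\eqref{eq:xy} and $y_k(\mu_k)=0$. The degrees for $l\le k$ are given by~\eqref{eq:deg}. A vertex of type $l>k$ sends one more edge than a vertex of type $k$ does. Thus the sum of $\ell_i+1$ over the vertices of $H_k$ is $p_k+1$, and
\[2e(H_k)=r_kp_k-(p_k+1-r_k)=(r_k-1)(p_k+1)=2\sum_{i=1}^{r_k-1}\bigl(\lfloor\mu_ki\rfloor+1\bigr).\]
Now apply Lemma~\ref{lem:dioph}.
\end{proof}

For $\nu\ge1$, let $H^{(\nu)}$ be the blow-up consisting of $\nu$ copies of $H_L$ and one more vertex of type $L$. It has $\nu+1$ vertices of type $L$. Since $F^+(r_L)=F(r_L)$,
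\begin{equation}\label{eq:Hnu}
e(H^{(\nu)})=\nu\bigl(F(r_L)+p_L\bigr)+\tbinom\nu2r_Lp_L=F(\nu r_L+1).
\end{equation}

\subsection{Local sparsity}
\begin{lemma}\label{lem:degenerate}
Let $H$ be a blow-up of $T_m$ with $t+1$ vertices, of which $c_i$ have type $i$, and suppose only types at most $k$ occur. Let $l$ be the least index with $\sum_{i\le l}c_i>t\sum_{i\le l}x_i(\mu_k)$. Then $c_l>tx_l(\mu_k)$, and each vertex of type $l$ has degree at most $\mu_kt+1-(c_l-tx_l(\mu_k))$. In particular, its degree is at most $\lceil\mu_kt\rceil$.
\end{lemma}
\begin{proof}
The index $l$ exists, as $k$ qualifies, and its minimality gives $c_l>tx_l(\mu_k)$. The degree in question is
\[(\ell_l+1)t+\sum_{i<l}(\ell_i-\ell_l)c_i-(c_l-1).\]
The middle sum equals $\sum_{i<l}(\ell_i-\ell_{i+1})(c_1+\dots+c_i)$, so it does not decrease when each $c_i$ is replaced by $tx_i(\mu_k)$. The result follows from~\eqref{eq:deg}.
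\end{proof}

The bound $e(H)\le F(s)$ contained in the next lemma is the lower-bound half of the theorem of F\"uredi and K\"undgen. We need two refinements of it.

\begin{lemma}\label{lem:sparse}
Let $H$ be an $s$-vertex blow-up of $T_m$ with $t$ vertices of type at least $k$, and put $\sigma:=\lfloor(s-1)/r_k\rfloor$.
\begin{enumerate}[(i)]
\item If $k=L$, then $e(H)\le F(s)-\max\{0,t-\sigma-1\}$.
\item If $k<L$, then $e(H)\le F(s)+t-\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Delete the vertices one by one. When $i+1$ remain, Lemma~\ref{lem:degenerate} applied with $\mu_L=m$ supplies one of degree at most $\lceil mi\rceil$. If it has type $L$ and at least $\sigma+2$ vertices of that type remain, then in case (i) its degree is less than $mi$, because $ix_L<\sigma+1$. This proves (i).

For (ii), we choose differently whenever $i\ge\max\{1,r_kt\}$. Then at least $i+1-t>i(1-1/r_k)$ of the remaining vertices have type less than $k$. Regard all later types as type $k$, which does not affect the degrees of these vertices. Lemma~\ref{lem:degenerate} now supplies a vertex of type less than $k$ and degree at most $\lceil\mu_ki\rceil$. This is less than $\lceil mi\rceil$ when $r_k\mid i$, which happens at least $\sigma-t$ times.
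\end{proof}

\subsection{Minimum degree}
We use two standard consequences of repeatedly deleting vertices of low degree. First, if $\lambda<\exs(s,q)$, then there are $(s,q)$-graphs of arbitrarily large order $n$ with minimum degree at least $\lambda n+3sq$. Second, from an $(s,q)$-graph with $(\exs(s,q)+o(1))\binom n2$ edges one can delete $o(n)$ vertices to reach minimum degree at least $(\exs(s,q)-o(1))n$. All multiplicities in an $(s,q)$-graph on at least $s$ vertices are at most $q$.

\section{The structure of near-extremal multigraphs}\label{sec:structure}
Fix $K$ with $1\le K<L$, and let
\[\gamma:=\min\{x_K,y_K\},\qquad0<\varepsilon\le\frac{\gamma}{100K},\qquad\lambda:=m-\frac\varepsilon s.\]
We shall give most vertices of a multigraph a type in $\{1,\dots,K+1\}$, where $K+1$ stands for all the later types of $T_m$. For a pair of vertices of types $i\le l$ with $i\le K$, the \emph{ideal} multiplicity is $\ell_i$ if $i=l$, and $\ell_i+1$ otherwise. The pair is \emph{ideal} if it has this multiplicity, and \emph{deficient} if it has a smaller one.

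\begin{proposition}\label{prop:structure}
Let $n$ be sufficiently large, and let $G$ be an $n$-vertex $(s,q)$-graph with minimum degree at least $\lambda n+3sq$. Then one can assign types to the vertices of some set $A\subseteq V(G)$ so that the following hold.
\begin{enumerate}[(i)]
\item At least $(x_i-10K\varepsilon)n$ vertices have type $i$, for each $i\le K$, and at least $(y_K-10K\varepsilon)n$ have type $K+1$.
\item If $u\in A$ has type at most $K$, then no pair $uv$ with $v\in A$ exceeds its ideal multiplicity, and at most $\varepsilon n$ of these pairs are deficient.
\item Let $Y\subseteq A$ with $|Y|\le3$, and let $0\le c_i\le2x_i/\gamma$ be integers for $i\le K$. Then there is $R\subseteq A\setminus Y$, consisting of $c_i$ vertices of type $i$ for each $i\le K$, such that every pair in $R\cup Y$ which meets $R$ is ideal.
\item If $K=L-1$, then for some $\nu\in\{1,2\}$, any $\nu r_L+1$ vertices of $A$ span at most $F(\nu r_L+1)+2\nu-2$ edges.
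\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. The degree condition implies that
\begin{equation}\label{eq:avg}
\sum_{v\notin Y}d_X(v)\ge\lambda|X|n\qquad\text{whenever }X\subseteq Y\text{ and }|Y|\le3s.
\end{equation}
For $0\le t\le s$, let $M(t)$ be the maximum of $S(X)$ over all $t$-sets $X$, and call the sets attaining it \emph{densest}. For $t<s$ put $I(t):=M(t+1)-M(t)$. If $U$ is a densest $t$-set, define the \emph{shortfall} of $v\notin U$ to be $I(t)-d_U(v)$. This is a non-negative integer, and by~\eqref{eq:avg},
\begin{equation}\label{eq:short}
\text{the shortfalls with respect to $U$ sum to at most }\bigl(I(t)-\lambda t\bigr)n.
\end{equation}
In particular $I(t)\ge\lambda t>mt-\varepsilon$.

\subsection{Two exceptional increments}
Let $E(t):=M(t)-F^+(t)$, so that $E(0)=E(1)=0$ and $E(s)<0$. Call $t$ a \emph{drop} if $E(t+1)<E(t)$. At a drop we have $mt-\varepsilon<I(t)\le\lfloor mt\rfloor$. Hence
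\[I(t)=\lfloor mt\rfloor,\qquad\{mt\}<\varepsilon,\qquad E(t+1)=E(t)-1.\]
Let $t_1$ be the least $t$ with $E(t+1)<0$. Let $t_0$ be the largest $t<t_1$ with $E(t)>0$, or $t_0:=0$ if there is none. Then $t_1$ is a drop, $t_0$ is a drop or zero, and $E(t)=0$ for $t_0<t\le t_1$. Since $\|m(t_1-t_0)\|<\varepsilon<\gamma$, Lemma~\ref{lem:dioph} gives $t_1-t_0>r_K$.

First we look forwards from $t_0$. Fix a densest $t_0$-set $U_0$, with shortfall function $g_0$. By~\eqref{eq:short}, $\sum_vg_0(v)\le\varepsilon n$. Let $X$ be disjoint from $U_0$, with $1\le|X|\le t_1-t_0+1$, and suppose that $\lfloor m(t_0+i)\rfloor=\lfloor mt_0\rfloor+\lfloor mi\rfloor$ for all $0\le i<|X|$. Then the inequality $S(U_0\cup X)\le M(t_0+|X|)$ reads
\begin{equation}\label{eq:forward}
S(X)\le F^+(|X|)+E(t_0+|X|)+\sum_{v\in X}g_0(v).
\end{equation}
By Lemma~\ref{lem:dioph}, this applies whenever $|X|\le r_K+1$, and the term $E(t_0+|X|)$ is then zero.

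Next we look backwards from $t_1$. Put $P:=\lfloor mt_1\rfloor$, so that $I(t_1)=P$ and $P-\lambda t_1\le\varepsilon$. For $1\le i\le r_K$ we have $\{mi\}\ge\gamma>\{mt_1\}$, and therefore
\[I(t_1-i)=\lfloor m(t_1-i)\rfloor+1=P-\lfloor mi\rfloor.\]
Lemma~\ref{lem:dioph} also shows that $\lfloor mr_k\rfloor=p_k$, and that $\lfloor mi\rfloor+\lfloor m(r_k-i)\rfloor=p_k-1$ for $0<i<r_k$. Summing, we obtain
\begin{equation}\label{eq:backward}
M(t_1-r_k+t)-M(t_1-r_k)=t(P-p_k)+F^+(t)\qquad(1\le k\le K,\ 0\le t\le r_k).
\end{equation}

\subsection{Assigning types}
For $1\le i\le r_K$, the shortfalls with respect to a densest $(t_1-i)$-set sum to at most $(\{mi\}+\varepsilon)n\le(1-\gamma+\varepsilon)n$. Since $\gamma>2\varepsilon$, such a set can be extended to a larger densest set by a vertex $v\notin U_0$ with $g_0(v)=0$. So there are densest sets
\[U_K\subset U_{K-1}\subset\dots\subset U_1,\qquad|U_k|=t_1-r_k,\]
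such that $U_1\setminus U_K$ avoids $U_0$ and $g_0$ vanishes on it. Let $g_k(v)=P-p_k-d_{U_k}(v)$ be the shortfall with respect to $U_k$, and set
\[A_0:=\{v\notin U_0\cup U_1:\ g_0(v)=0\}.\]

\begin{claim}\label{cl:nested}
If $v\in A_0$, $2\le k\le K$ and $g_{k-1}(v)=0$, then $g_k(v)=0$.
\end{claim}
\begin{proof}
The set $X:=(U_{k-1}\setminus U_k)\cup\{v\}$ has $d_k+1\le r_k$ elements, and $U_k\cup X$ is densest. By~\eqref{eq:backward}, $S(X)=F^+(|X|)+\sum_{u\in X}g_k(u)$. But $S(X)\le F^+(|X|)$ by~\eqref{eq:forward}.
\end{proof}

Define the type of $v\in A_0$ to be the least $k\ge1$ with $g_k(v)=0$, or $K+1$ if there is none. Let $V_k$ be the set of vertices of type $k$, and $W_k$ the set of vertices of type greater than $k$. For $1\le k\le K$, Claim~\ref{cl:nested} shows that $W_k=\{v\in A_0:g_k(v)>0\}$. Thus by~\eqref{eq:short},
\begin{equation}\label{eq:W}
|W_k|\le\bigl(P-p_k-\lambda(t_1-r_k)\bigr)n\le(y_k+\varepsilon)n.
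\end{equation}

\subsection{Recovering the multiplicities}
We construct sets $A_0\supseteq A_1\supseteq\dots\supseteq A_K$ such that the following hold for $1\le k\le K$.
\begin{itemize}
\item[$(a_k)$] If $u\in V_k\cap A_{k-1}$, then no pair $uv$ with $v\in A_{k-1}$ exceeds its ideal multiplicity, and at most $\varepsilon n$ of these pairs are deficient.
\item[$(b_k)$] $|A_{k-1}\setminus A_k|\le6\varepsilon n$, and each $v\in A_k$ forms a deficient pair with at most $|V_k|/6$ vertices of $V_k\cap A_{k-1}$.
\item[$(c_k)$] $|W_k|\ge(y_k-3\varepsilon)n$.
\end{itemize}
Note that $(c_0)$ holds, since $W_0=A_0$ and $y_0=1$. By~\eqref{eq:W}, $(c_{k-1})$ implies $|V_k|\ge(x_k-4\varepsilon)n$.

\begin{claim}\label{cl:extend}
Let $1\le k\le K+1$, and suppose $(a_i)$, $(b_i)$, $(c_i)$ hold for $1\le i<k$. Let $Y\subseteq A_{k-1}$ with $|Y|\le3$, and let $0\le n_i\le2x_i/\gamma$ be integers for $i<k$. Then there is $R\subseteq A_{k-1}\setminus Y$, consisting of $n_i$ vertices of type $i$ for each $i<k$, such that every pair in $R\cup Y$ which meets $R$ is ideal.
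\end{claim}
\begin{proof}
We choose the vertices of $R$ one at a time, in decreasing order of type. By the statements $(a_i)$, we need only avoid deficient pairs. Suppose we require a vertex of type $i$. At most $6K\varepsilon n\le0.06x_in$ vertices of $V_i$ lie outside $A_{k-1}$. By $(b_i)$, at most $|V_i|/2$ of the others form a deficient pair with a vertex of $Y$. Since $x_l\le x_i$ for $l\ge i$, at most $2Kx_i/\gamma$ vertices have been chosen so far. Each excludes at most $\varepsilon n+1\le2\varepsilon n$ candidates, for a total of at most $0.04x_in$. As $|V_i|\ge0.96x_in$, a suitable vertex remains.
\end{proof}

Now let $k\le K$, and suppose the three statements hold for all smaller indices. The set $V_k\cap A_{k-1}$ is non-empty. Take any $u$ in it, and any other $v\in A_{k-1}$. We have $r_k\le r_K\le1/\gamma$ by~\eqref{eq:xy}, so $H_k$ has at most $x_i/\gamma+1\le2x_i/\gamma$ vertices of type $i$. Hence Claim~\ref{cl:extend} with $Y=\{u,v\}$ gives a set $R$ such that $X:=R\cup\{u\}$ is a copy of $H_k$ and all pairs between $v$ and $R$ are ideal.

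We have $S(X)=F^+(r_k)$ by Lemma~\ref{lem:H}, and both $g_0$ and $g_k$ vanish on $X$. Consider a vertex $z\notin U_0\cup U_1\cup X$. Applying~\eqref{eq:forward} to $X\cup\{z\}$ gives
\begin{equation}\label{eq:one}
d_X(z)\le p_k+1+g_0(z).
\end{equation}
By~\eqref{eq:backward}, $U_k\cup X$ is a densest $t_1$-set. The shortfall of $z$ with respect to it is $p_k+g_k(z)-d_X(z)$, so~\eqref{eq:short} gives
\begin{equation}\label{eq:two}
d_X(z)\le p_k+g_k(z),\quad\text{with equality for all but at most $\varepsilon n$ vertices $z$}.
\end{equation}
For $z\in A_0$, these two bounds yield $d_X(z)\le p_k+\min\{1,g_k(z)\}$. By Lemma~\ref{lem:H}, the right-hand side is exactly the sum of the ideal multiplicities from $z$ to $X$. Taking $z=v$, we see that $uv$ does not exceed its ideal multiplicity.

Next let $z\in A_{k-1}$ be such that $uz$ is deficient. Then $z\notin X$, and no pair between $z$ and $R$ exceeds its ideal multiplicity. So the inequality in~\eqref{eq:two} is strict, and there are at most $\varepsilon n$ such vertices $z$. This proves $(a_k)$.

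Obtain $A_k$ from $A_{k-1}$ by deleting each vertex which forms a deficient pair with more than $|V_k|/6$ vertices of $V_k\cap A_{k-1}$. By $(a_k)$ we delete at most $6\varepsilon n$ vertices, which proves $(b_k)$.

Finally, \eqref{eq:one} and~\eqref{eq:two} give $d_X(z)\le p_k+\mathbf 1_{W_k}(z)+2g_0(z)$ for all $z\notin U_0\cup U_1\cup X$. Summing over $z$ and using~\eqref{eq:avg}, we find $\lambda r_kn\le p_kn+|W_k|+2\varepsilon n$. Since $\lambda r_k-p_k\ge y_k-\varepsilon$, this proves $(c_k)$ and completes the induction.

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Take $A:=A_K$. Parts (i)--(iii) follow from $(a_k)$, $(b_k)$, $(c_k)$, \eqref{eq:W} and Claim~\ref{cl:extend}. If $K=L-1$, then $\gamma=1/r_L$, so $t_0$ and $t_1$ are multiples of $r_L$. Put $\nu:=\min\{2,(t_1-t_0)/r_L\}$. As $mt_0$ is an integer, \eqref{eq:forward} applies to sets of size $\nu r_L+1$. Its term $E(t_0+\nu r_L+1)$ equals $-1$ if $\nu=1$, and is at most $0$ if $\nu=2$. Since $F^+(\nu r_L+1)=F(\nu r_L+1)+\nu$, part (iv) follows.
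\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:gap}(i) and~\ref{thm:stability}}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:gap}(i)]
Let $k:=1+b_2+\dots+b_{2j+2}$, so that $\ell_k<0$ and $\mu_k=P_{2j+2}/Q_{2j+2}$. Put $K:=\min\{k,L-1\}$. If $k<L$, then $x_K=|Q_{2j+1}m-P_{2j+1}|$ and $y_K=|Q_{2j+2}m-P_{2j+2}|$. If $k=L$, then $\gamma=1/Q_{2j+2}$. In both cases $\gamma\ge1/(2Q_{2j+3})$. It therefore suffices to prove $\delta(s,q)\ge\varepsilon/s$ for $\varepsilon:=\gamma/(100K)$.

Suppose not. Then $\lambda<\exs(s,q)$, so there is a multigraph $G$ to which Proposition~\ref{prop:structure} applies.

\textbf{Case 1: $k<L$.} By parts (i) and (ii), $G$ has two vertices of type $K=k$, and their multiplicity is at most $\ell_k<0$. This is impossible.

\textbf{Case 2: $k=L$.} Take $\nu$ from part (iv), and a set $Y$ of $\nu+1$ vertices of type $L$. For $i<L$, the blow-up $H^{(\nu)}$ has $\nu r_Lx_i\le2x_i/\gamma$ vertices of type $i$. So part (iii) extends $Y$ to a set which agrees with $H^{(\nu)}$ on all pairs not inside $Y$. Each pair inside $Y$ has multiplicity at least $0\ge\ell_L+1$. By~\eqref{eq:Hnu}, this set spans at least $F(\nu r_L+1)+\binom{\nu+1}2$ edges. As $\binom{\nu+1}2>2\nu-2$, this contradicts part (iv).
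\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $D(m)>a$, apply Theorem~\ref{thm:gap}(i). If $D(m)\le a$, then $T_m$ has non-negative entries, and its blow-ups are $(s,q)$-graphs by Lemma~\ref{lem:sparse}(i). Hence $\exs(s,q)\ge m$, which matches the upper bound of~\cite{FK}.
\end{proof}

\begin{remark}
We have $Q_{2i+2}\ge Q_{2i}+b_{2i+1}$, with equality only if $i=0$ and $b_2=1$. So a fraction with denominator $r\ge2$ has depth at most $r-2$, with equality only if its fractional part is $1/r$. For $s\ge4$, the largest $q$ at which the F\"uredi--K\"undgen formula fails is therefore $(s-4)\binom s2+s-1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $\sigma:=\lfloor(s-1)/r_L\rfloor$. The two conditions in the theorem say that $\ell_L\ge1$ and $q\ge F(s)+\lceil\sigma/2\rceil$.

Suppose both hold. Split type $L$ into two types of equal weight, with loops $\ell_L-1$ and with multiplicity $\ell_L+1$ between them. The density is still $m$. On $t$ vertices of the two new types, the number of edges grows by at most $\lfloor t/2\rfloor$. By Lemma~\ref{lem:sparse}(i), any $s$ vertices span at most $F(s)+\lceil\sigma/2\rceil\le q$ edges. The multiplicity $\ell_L-1$ does not occur in $T_m$, so $(s,q)$ is unstable.

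For the converse, consider $(s,q)$-graphs $G$ with $n\to\infty$ vertices and $(m+o(1))\binom n2$ edges. We may assume that their minimum degree is at least $(m-o(1))n$. Apply Proposition~\ref{prop:structure} with $K=L-1$ and with $\varepsilon\to0$ slowly; if $L=1$, simply give every vertex type $1$. There are $(x_i+o(1))n$ vertices of each type $i$. Let $W$ be the set of those of type $L$. All but $o(n^2)$ of the pairs not inside $W$ are ideal, so $S(W)=\ell_L\binom{|W|}2+o(n^2)$.

Call a pair in $W$ \emph{heavy} if its multiplicity exceeds $\ell_L$. If there are $o(n^2)$ heavy pairs, then all but $o(n^2)$ pairs in $W$ have multiplicity $\ell_L$, and $G$ is close to the blow-up of $T_m$ with proportions $(x_i)$. So if $(s,q)$ is unstable, we may assume that there are $\Omega(n^2)$ heavy pairs. This forces $\ell_L\ge1$.

Since every type has weighted degree $m$, any $i$-vertex blow-up of $T_m$ can be extended by a vertex sending it at least $\lceil mi\rceil$ edges. Starting from $H^{(\sigma)}$, we obtain an $s$-vertex blow-up $H$ with $e(H)\ge F(s)$ and with $t\ge\sigma+1$ vertices of type $L$. Embed its other vertices greedily in $G$ with ideal multiplicities. Let $W'\subseteq W$ consist of the vertices joined ideally to all of them, so that $|W\setminus W'|=o(n)$. By Proposition~\ref{prop:structure}(ii) and the degree condition, every vertex of $W'$ sends at least $\ell_L|W'|-o(n)$ edges into $W'$.

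For $X\subseteq W'$ with $|X|\le s$, the integer-valued function $f_X(v):=d_X(v)-\ell_L|X|$ thus has mean at least $-o(1)$ on $W'\setminus X$. In particular $f_X\ge0$ somewhere. We claim that two vertices can be added to $X$ so as to increase $S(X)-\ell_L\binom{|X|}2$ by at least $1$. If $f_X(v)\ge1$ for some $v$, add $v$ and then a vertex at which $f_{X\cup\{v\}}\ge0$. Otherwise $f_X$ vanishes at all but $o(n)$ vertices, and we add a heavy pair on which it vanishes.

It follows that some $t$ vertices of $W'$ span at least $\ell_L\binom t2+\lfloor t/2\rfloor$ edges. Hence $q\ge e(H)+\lfloor t/2\rfloor\ge F(s)+\lceil\sigma/2\rceil$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}(ii)}\label{sec:construct}
All implied constants in this section are absolute. We first show how to imitate a non-integral increase in a loop by means of integer entries.

\begin{lemma}\label{lem:forest}
Let $B$ be a pattern with non-negative integer entries, and let $o\ne u$ be types with $B_{oo}\ge5$. Let $\xi_0\in[\frac14,2]$ and $0<\eta<1$. Then there are a number $\xi$ with $|\xi-\xi_0|\le\eta$, and a pattern $B'$ with non-negative integer entries obtained by adding new types to $B$, such that the following hold.
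\begin{enumerate}[(i)]
\item For every probability vector $x$ on the types of $B$ with $x_o\ge7x_u$, some probability vector has density $x^\top Bx+\xi x_u^2$ in $B'$.
\item Let $H'$ be a blow-up of $B'$ with $t$ vertices of type $u$, and let $H$ be the blow-up of $B$ obtained by changing all new types to $o$. Then $e(H')\le e(H)+\xi\binom t2+O(t+1/\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a rooted tree with integer labels $N_v$, define recursively
\[\rho_v:=\Bigl(N_v-\sum_{v'\text{ a child of }v}\rho_{v'}\Bigr)^{-1}.\]
Given $\theta\in[\frac14,\frac12]$ and $g\ge1$, we build a tree with at most $4g$ vertices, labels in $\{3,4,5\}$, all $\rho_v\in[\frac14,\frac12]$, and root value within $4^{-g}$ of $\theta$. For $g=1$, take one vertex labelled $4$. For $g>1$, choose $N\in\{3,4,5\}$ and $i\in\{0,1,2,3\}$ such that $N-i/4\in[\frac52,\frac{17}4]$ and $\theta':=N-i/4-1/\theta\in[\frac14,\frac12]$. This is possible because $1/\theta\in[2,4]$. Give the root the label $N$, and attach to it $i$ leaves labelled $4$ and the tree for $(\theta',g-1)$. The map $\rho\mapsto1/(N-i/4-\rho)$ sends $[\frac14,\frac12]$ into itself, is $\frac14$-Lipschitz there, and sends $\theta'$ to $\theta$. So the new tree has the required properties.

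Using one, two or four such trees, we obtain a forest with $O(1/\eta)$ vertices whose root values have a sum $\xi$ within $\eta$ of $\xi_0$. Let $\pi(v)$ be the parent of $v$, with $\pi(v):=u$ if $v$ is a root. To form $B'$, add a copy of the type $o$ for each vertex $v$ of the forest; the entries between these copies, and between them and $o$, are $B_{oo}$. Then lower the loop at $v$ by $N_v$, and raise the entry between $v$ and $\pi(v)$ by $1$.

For a non-negative vector $c$ on the types of $B'$, let $\bar c$ be obtained by moving all weight from the new types to $o$, and put $z_v:=c_v-\rho_vc_{\pi(v)}$. Completing squares gives
\begin{equation}\label{eq:square}
c^\top B'c=\bar c^\top B\bar c+\sum_v\bigl(2c_vc_{\pi(v)}-N_vc_v^2\bigr)=\bar c^\top B\bar c+\xi c_u^2-\sum_v z_v^2/\rho_v.
\end{equation}
Define $\omega_v:=1+\sum_{v'}\rho_{v'}\omega_{v'}$, where $v'$ runs over the children of $v$. By induction $\omega_v\le1+\frac34+\frac12\cdot\frac72=\frac72$. Hence
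\begin{equation}\label{eq:mass}
\sum_vc_v=c_u\sum_{v\text{ a root}}\rho_v\omega_v+\sum_v\omega_vz_v\le7c_u+\tfrac72\sum_v|z_v|.
\end{equation}
If $x_o\ge7x_u$, we may therefore choose $c\ge0$ with $\bar c=x$ and all $z_v=0$. This proves (i). For (ii), let $c$ count the vertices of each type in $H'$. By~\eqref{eq:square} and~\eqref{eq:mass},
\[e(H')-e(H)=\tfrac12\xi t^2-\sum_v\frac{z_v^2}{2\rho_v}+\tfrac12\sum_vN_vc_v\le\xi\tbinom t2+19t+\sum_v\bigl(9|z_v|-z_v^2\bigr).\]
Each term of the last sum is at most $21$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}(ii)]
Let $k$ be the last index with $\ell_k\ge0$, so that $k<L$ and $r_k=Q_{2j}$. Put $\kappa:=k$ if $\ell_k\ge1$, and $\kappa:=k-1$ otherwise. Write $r:=r_\kappa$ and $\ell:=\ell_\kappa$. By~\eqref{eq:rec}, $r\ge\max\{1,Q_{2j}/(a+2)\}$. So it suffices to show that $\delta(s,q)=O(1/(rs))$.

Let $\rho:=y_\kappa/y_{\kappa-1}$. For $1\le i<L$, it follows from~\eqref{eq:rec} and $0\le y_{i+1}<y_i$ that $y_i/y_{i-1}<1/(1+\ell_i-\ell_{i+1})$. As $\ell_{\kappa+1}\le0$, we get $\rho<1/(1+\ell)$. If $\ell=0$, then $\ell_{\kappa+1}=0>\ell_{\kappa+2}$, and so $\rho=1/(2-y_{\kappa+1}/y_\kappa)\in[\frac12,\frac23)$. In all cases $0<\rho<\frac23$.

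For $0\le z\le\rho$, let $T[z]$ be the pattern formed by the first $\kappa$ types of $T_m$, with the last loop changed to $\ell+z$. Let
\[\mu=\mu(z):=\frac{p_\kappa-zp_{\kappa-1}}{r_\kappa-zr_{\kappa-1}},\]
which is the solution of $y_\kappa(\mu)=zy_{\kappa-1}(\mu)$. By~\eqref{eq:deg}, the probability vector
\begin{equation}\label{eq:weights}
\bigl(x_1(\mu),\dots,x_{\kappa-1}(\mu),y_{\kappa-1}(\mu)\bigr)
\end{equation}
has density $\mu(z)$ in $T[z]$. Since $\mu(\rho)=m$ and $\mu'(z)=(r_\kappa-zr_{\kappa-1})^{-2}$, we have
\begin{equation}\label{eq:loss}
m-\mu(z)\le9(\rho-z)/r^2.
\end{equation}

\begin{claim}\label{cl:imitate}
Let $0<\eta<\rho/4$. There are $z\in[\rho-2\eta,\rho-\eta]$ and a pattern $B'$ with non-negative integer entries such that some probability vector has density $\mu(z)$ in $B'$, and the following holds. For every $s$-vertex blow-up $H'$ of $B'$ there is an $s$-vertex blow-up $H$ of $T[z]$, with $t$ vertices of type $\kappa$ say, such that $e(H')\le e(H)+O(t+1/\eta)$.
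\end{claim}
\begin{proof}
Put $z_0:=\rho-\frac32\eta$. We apply Lemma~\ref{lem:forest} with accuracy $\eta/2$.

\textbf{Case 1: $\ell\le a-7$.} If $\ell=0$, let $B:=T[0]$ and $\xi_0:=z_0\ge\frac14$. If $\ell\ge1$, obtain $B$ from $T[0]$ by lowering the last loop by $1$, and let $\xi_0:=1+z_0$. Take $o:=1$ and $u:=\kappa$, and set $z:=\xi$ or $z:=\xi-1$ respectively. Adding $\xi$ to the loop at $u$ turns $B$ into $T[z]$. By~\eqref{eq:xy},
\[x_1(\mu)\ge\sum_{i<\kappa}(\ell_i-\ell_{i+1})\,y_i(\mu)\ge(a-\ell)\,y_{\kappa-1}(\mu)\ge7y_{\kappa-1}(\mu).\]
So Lemma~\ref{lem:forest}(i) applies to the vector~\eqref{eq:weights}, and the claim follows.

\textbf{Case 2: $\ell\ge a-6$.} Now $\ell\ge94$ and $\rho<1/95$. Obtain $B$ from $T[0]$ by splitting type $\kappa$ into two types $o,u$, with
\[B_{oo}=\ell-1,\qquad B_{ou}=\ell+8,\qquad B_{uu}=\ell-65.\]
Take $\xi_0:=1+81z_0/(1+z_0)<2$. Write $\xi=1+\zeta$, so that $0<\zeta<2$, and set $z:=\zeta/(81-\zeta)$. Then $|z-z_0|\le\eta/2$. After adding $\xi$ to the loop at $u$, the weights $(1-\beta,\beta)$ on $(o,u)$ have density
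\[\ell-1+18\beta-(81-\zeta)\beta^2.\]
The maximum of this expression is $\ell+z$, and it is attained at $\beta=9/(81-\zeta)<\frac18$. Dividing the last weight in~\eqref{eq:weights} in this proportion, we obtain density $\mu(z)$ from Lemma~\ref{lem:forest}(i). The same maximum shows that, with the raised loop, any $t$ vertices of types $o,u$ span at most $(\ell+z)\binom t2+O(t)$ edges. Now apply Lemma~\ref{lem:forest}(ii).
\end{proof}

Let $\sigma:=\lfloor(s-1)/r\rfloor\ge s/(2r)$, and let $H',H,t$ be as in the claim. Give the $t$ vertices of type $\kappa$ in $H$ independent random types $i\ge\kappa$, with probabilities $x_i/y_{\kappa-1}$. This produces a blow-up of $T_m$. All types $i\ge\kappa$ have the same weighted degree in $T_m$, and are joined alike to the earlier types. So the expected multiplicity between two of our $t$ vertices can be computed from type $\kappa$, and equals $\ell+\rho$. Lemma~\ref{lem:sparse}(ii) now gives
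\[e(H)+(\rho-z)\tbinom t2\le F(s)+t-\sigma.\]
Consequently, for an absolute constant $C_0$,
\[e(H')\le F(s)-\sigma-\eta\tbinom t2+O(t+1/\eta)\le F(s)-\sigma+C_0/\eta.\]
Take $\eta:=C_0/\sigma$. If $\eta<\rho/4$, then the blow-ups of $B'$ are $(s,q)$-graphs, and~\eqref{eq:loss} gives $\delta(s,q)\le18\eta/r^2$. If $\eta\ge\rho/4$, we use instead the blow-ups of $T[0]$, which are $(s,q)$-graphs by Lemma~\ref{lem:sparse}(i), and get $\delta(s,q)\le36\eta/r^2$. In both cases $\delta(s,q)=O(1/(rs))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:typical}}\label{sec:typical}
If $q=a\binom s2+t$ with $0\le t<\binom s2$, then by definition $m-a$ is the $(t+1)$th smallest of the fractions $u/v$ with $0\le u<v\le s-1$, listed with repetitions. So for random $q$, the number $\theta:=m-a$ is distributed as $u/v$ for a uniformly chosen such pair $(u,v)$.

\begin{proof}[Proof of part (i)]
We use two known facts about the partial quotients $b_i$ of a uniformly random reduced fraction in $[0,1)$ with denominator at most $N$. Namely,
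\[\frac1{\log N}\Bigl(\sum_ib_i-\frac{12}{\pi^2}\log N\log\log N\Bigr)\qquad\text{and}\qquad\frac1{\log N}\sum_i(-1)^ib_i\]
are both bounded in probability as $N\to\infty$. The first follows from the stable limit law of Bettin and Drappeau~\cite{BD}. The second follows from Vardi's Cauchy law for Dedekind sums~\cite{Vardi}, since up to sign and a bounded error the alternating sum is twelve times a Dedekind sum~\cite{Hickerson}. The choice between the two expansions of a rational changes either sum by $O(1)$. Hence the depth of such a fraction differs from $\frac6{\pi^2}\log N\log\log N$ by $O(\log N)$ in probability.

Now $\gcd(u,v)$ is bounded in probability. Conditionally on its value $g$, the number $\theta$ is a uniformly random reduced fraction with denominator at most $(s-1)/g$. So $(D(m)-a_\star)/\log s$ is bounded in probability, and part (i) follows from Theorem~\ref{thm:main}.
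\end{proof}

\begin{proof}[Proof of parts (ii) and (iii)]
The numbers in $(0,1)$ with prescribed $b_1,\dots,b_N$ form an interval whose endpoints are Farey neighbours, with denominators $v_1,v_2\le2Q_N$. Its length is $1/(v_1v_2)$. The pairs $(u,v)$ with $u/v$ in its interior correspond to pairs of positive integers $\alpha_1,\alpha_2$ with $\alpha_1v_1+\alpha_2v_2\le s-1$. If $Q_N=o(s)$, there are $(1+o(1))s^2/(2v_1v_2)$ of these, uniformly. Thus an event which depends only on $b_1,\dots,b_N$, and on which $Q_N=o(s)$, has probability at least its Lebesgue measure minus $o(1)$.

For a uniformly random real in $(0,1)$, the following hold in probability as $N\to\infty$:
\begin{equation}\label{eq:metric}
\frac{\log Q_N}N\to\frac{\pi^2}{12\log2},\qquad\frac{\sum_{i\le N}b_{2i-1}}{N\log N}\to\frac1{\log2},\qquad\frac{\sum_{i\le N}b_{2i}}{N\log N}\to\frac1{\log2}.
\end{equation}
The first is L\'evy's theorem. The others are proved as Khinchin's weak law is. Under the Gauss measure the $b_i$ are stationary and exponentially $\psi$-mixing, with $\mathbb P(b_i>x)\sim1/(x\log2)$; see~\cite{IK}. Truncating the terms at $N\log N$ changes either sum with probability $o(1)$, and the truncated sum has mean $(1+o(1))N\log N/\log2$ and variance $O(N^2\log N)$.

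For (ii), fix $0<\beta<\min\{c,1\}$ and let $N_\pm:=\lfloor(1\pm\beta)a\log2/\log a\rfloor$. By~\eqref{eq:metric}, a random real satisfies, with probability $1-o(1)$,
\[\sum_{i\le N_-}b_{2i-1}\le a+1<\sum_{i\le N_+}b_{2i-1},\qquad\sum_{i\le N_+}b_{2i}\le3a,\]
and
\[(1-\beta-o(1))\frac{\pi^2a}{6\log a}\le\log Q_{2N_-}\le\log Q_{2N_++1}\le(1+\beta+o(1))\frac{\pi^2a}{6\log a}.\]
Since $a\le(1-c)a_\star$, the last bound gives $Q_{2N_++1}=o(s)$. So these statements also hold for $\theta$ with probability $1-o(1)$. They imply that $D(m)>a$ and $N_-\le j<N_+$. The two parts of Theorem~\ref{thm:gap} then place $-\log(s\,\delta(s,q))$ between $(1-\beta-o(1))\frac{\pi^2a}{6\log a}$ and $(1+\beta+o(1))\frac{\pi^2a}{6\log a}$. As $\beta$ can be arbitrarily small, (ii) follows.

For (iii), the same comparison shows that $\theta$ has at least $2a+5$ partial quotients with probability $1-o(1)$, and that $Q_{2a+5}$ is bounded in probability. On this event $D(m)>a$ and $j\le a+1$, so Theorem~\ref{thm:gap} gives the result.
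\end{proof}

\begin{remark}\label{rem:quarter}
A fraction $m$ with denominator $r$ arises from the $\sigma=\lfloor(s-1)/r\rfloor$ values $q=F(s),\dots,F(s)+\sigma-1$. Exactly $\lfloor\sigma/2\rfloor$ of them satisfy the inequality for $q$ in Theorem~\ref{thm:stability}. Summed over $m\in[a,a+1)$, this is the number of pairs $0\le u<v\le(s-1)/2$, which is $(\frac14+o(1))\binom s2$. Above the threshold, $D(m)<a$ with probability $1-o(1)$, so the probability of instability tends to $1/4$.
\end{remark}

\section{Further questions and conjectures}\label{sec:further}

\textbf{The gap for every pair.} The bounds in Theorem~\ref{thm:gap} differ by a factor polynomial in $a+b_1+\dots+b_{2j+3}$. This is harmless for typical $q$, but not when $m$ is unusually close to a fraction with small denominator. We expect the upper bound to be nearer the truth.

\begin{conjecture}
There is a constant $C$ such that $\delta(s,q)\ge(a+2)^{-C}/(Q_{2j}s)$ whenever $D(m)>a$.
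\end{conjecture}

\textbf{Finite patterns.} When $D(m)\le a$, the density $\exs(s,q)$ is attained by a finite pattern. The patterns of Section~\ref{sec:construct} are finite, but we have no reason to think that they are exactly optimal. Is $\exs(s,q)$ always attained by a finite pattern? Is it always rational?

\textbf{Small values of $a$.} The constant $100$ in Theorem~\ref{thm:gap}(ii) has not been optimised. Some lower bound on $a$ is needed, since for $a=0$ the Erd\H os--Stone theorem produces gaps of constant size. What is the least $a$ for which $\delta(s,q)=O(1/s)$ holds throughout the range $q\ge a\binom s2$?

\begin{thebibliography}{99}
\bibitem{BD} S.~Bettin and S.~Drappeau, Limit laws for rational continued fractions and value distribution of quantum modular forms, \emph{Proc. Lond. Math. Soc.} 125 (2022).
\bibitem{BT} J.~A. Bondy and Zs.~Tuza, A weighted generalization of Tur\'an's theorem, \emph{J. Graph Theory} 25 (1997), 267--275.
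\bibitem{DFT} A.~N. Day, V.~Falgas-Ravry and A.~Treglown, Extremal problems for multigraphs, \emph{J. Combin. Theory Ser. B} 154 (2022); arXiv:2011.01626.
\bibitem{dCF} D.~de Caen and Z.~F\"uredi, The maximum size of 3-uniform hypergraphs not containing a Fano plane, \emph{J. Combin. Theory Ser. B} 78 (2000).
\bibitem{Erdos} P.~Erd\H os, Extremal problems in graph theory, in \emph{Theory of Graphs and its Applications (Smolenice, 1963)}, Prague, 1964.
\bibitem{FR} V.~Falgas-Ravry, On an extremal problem for locally sparse multigraphs, \emph{European J. Combin.} (2024); arXiv:2101.03056.
\bibitem{FMSS} V.~Falgas-Ravry, A.~Mond, R.~Sarkar and V.~Souza, On problems in extremal multigraph theory, arXiv:2505.14281 (2025).
\bibitem{FK} Z.~F\"uredi and A.~K\"undgen, Tur\'an problems for integer-weighted graphs, \emph{J. Graph Theory} 40 (2002), 195--225.
\bibitem{Hall} M.~Hall, Jr., On the sum and product of continued fractions, \emph{Ann. of Math.} 48 (1947).
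\bibitem{Hickerson} D.~Hickerson, Continued fractions and density results for Dedekind sums, \emph{J. Reine Angew. Math.} 290 (1977).
\bibitem{HLR} P.~Horn, S.~La Fleur and V.~R\"odl, Jumps and non-jumps in multigraphs, \emph{SIAM J. Discrete Math.} 27 (2013).
\bibitem{IK} M.~Iosifescu and C.~Kraaikamp, \emph{Metrical Theory of Continued Fractions}, Kluwer, 2002.
\bibitem{MT} D.~Mubayi and C.~Terry, An extremal graph problem with a transcendental solution, \emph{Combin. Probab. Comput.} 28 (2019); arXiv:1607.07742.
\bibitem{RS} V.~R\"odl and A.~Sidorenko, On the jumping constant conjecture for multigraphs, \emph{J. Combin. Theory Ser. A} 69 (1995).
\bibitem{Vardi} I.~Vardi, Dedekind sums have a limiting distribution, \emph{Int. Math. Res. Not.} (1993).
\end{thebibliography}
\end{document}
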